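\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Mat}{\mathrm{M}_{m\times n}(\R)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[L\'evy--Khintchine theorems by moments]{L\'evy--Khintchine theorems: a short proof by moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The L\'evy--Khintchine theorem says that a typical real number has about $\gamma T$ best approximations with denominator at most $e^T$. Aggarwal and Ghosh obtained an error term and a central limit theorem for this count, for matrices of any size and for a class of measures that includes fractal ones. We give a short proof in which both statements follow from one elementary moment computation. It uses no cumulants, and it quotes neither an effective ergodic theorem nor a rate of mixing. The almost sure error term improves from $T^{1/2}\log^{3/2+\e}T$ to $T^{1/2}\log^{\e}T$. We also supply a proof that the limiting variance is positive.
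\end{abstract}

\maketitle

\section{Introduction}

Let $p_k/q_k$ be the convergents of the continued fraction of a real number $\theta$. Khintchine \cite{Kh} and L\'evy \cite{Le} showed that
\[
\lim_{k\to\infty}\frac{\log q_k}{k}=\frac{\pi^2}{12\log 2}
\]
for Lebesgue almost every $\theta$. The fluctuations of $\log q_k$ obey a central limit theorem \cite{Ib} and a law of the iterated logarithm \cite{PS}.

In higher dimensions, best approximations take the place of convergents. The analogue of the limit above is due to Cheung and Chevallier \cite{CC}; see also \cite{SW}. Aggarwal and Ghosh \cite{AG} then gave an error term and a central limit theorem, by two separate arguments. For the first they use the effective ergodic theorem of Kleinbock, Shi and Weiss \cite{KSW}. For the second they use the cumulant estimates of Bj\"orklund and Gorodnik \cite{BG,BG2}, a method which also underlies later work on related counting problems \cite{ADG,BFG,Li}. This suggests a question.

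\medskip
\noindent\textbf{Do both results follow from a single elementary estimate?}
\medskip

\noindent We show that they do.

\subsection{Statement of results in higher dimension}
Let $m,n\ge1$, and equip $\R^m$ and $\R^n$ with arbitrary norms, both written $\|\cdot\|$. A \emph{best approximation} of $\theta\in\Mat$ is a pair $(p,q)\in\Z^m\times(\Z^n\setminus\{0\})$ such that $\pm(p,q)$ are the only pairs $(p',q')\in\Z^m\times(\Z^n\setminus\{0\})$ with
\[
\|p'+\theta q'\|\le\|p+\theta q\|\quad\text{and}\quad\|q'\|\le\|q\|.
\]
Let $\cN(\theta,T)$ count the best approximations with $\|q\|\le e^T$.

\begin{thm}\label{thm:leb}
There are $\gamma,\sigma>0$ with the following properties. For every $\e>0$ and Lebesgue almost every $\theta$,
\[
\cN(\theta,T)=\gamma T+O_{\e,\theta}\bigl(T^{1/2}\log^{\e}T\bigr)\qquad(T\ge2).
\]
If $\theta$ is uniformly distributed in $\mathrm{M}_{m\times n}([0,1])$, then $T^{-1/2}(\cN(\theta,T)-\gamma T)$ converges in law to the centred normal distribution of variance $\sigma^2$.
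\end{thm}

The general statement, which also covers singular measures, is Theorem~\ref{thm:main}.

\begin{rem}
With $\log^{3/2+\e}T$ in place of $\log^\e T$, these are the main results of \cite{AG}. The inequality $\sigma>0$ is part of the statements there, but the argument given shows only that $\sigma^2$ is the sum of a convergent series. We prove the inequality in Section~\ref{sec:proof}.
\end{rem}

We keep the starting point of \cite{AG}: the count is a Birkhoff sum of a bounded function $f$ on the space of lattices, and $f$ is continuous on average by the formulas of Siegel and Rogers. These facts are proved again in Sections~\ref{sec:f} and~\ref{sec:prop}, the last one without a case analysis. The main simplifications come afterwards.

First, we smooth only once, and only from below. This extends the equidistribution hypothesis itself to discontinuous functions (Proposition~\ref{prop:transfer}), and all later steps work with $f$ directly. No smooth cut-off functions are needed, and no smoothing parameter has to be carried through the limit theorems. The decay of correlations, for which \cite{AG} quotes \cite{KM}, follows from the same proposition in two lines.

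Second, we compute all moments of the Birkhoff sums by comparing them with Gaussian moments (Proposition~\ref{prop:moments}). This replaces the cumulant estimates, the separate computation of the variance, and the appeal to \cite{KSW}.

Several of the ideas are borrowed. Grouping times into clusters at a scale that depends on the tuple is the idea behind \cite{BG,BG2}; here it takes one application of the pigeonhole principle. The dyadic argument of Section~\ref{sec:end} is classical, compare \cite{Se}. The proof that $\sigma>0$ rests on the known principle that an integer-valued count with bounded fluctuations produces an eigenfunction \cite{Pe,AGL}. The results we use without proof are Minkowski's convex body theorem, the formulas of Siegel and Rogers, Moore's ergodicity theorem and the method of moments.

\section{Main Results}

Put $d=m+n$ and $G=\SL_d(\R)$. Let $\X=G/\SL_d(\Z)$ be the space of unimodular lattices in $\R^d$, with its invariant probability measure $\mu_\X$. Write
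\[
a_t=\begin{pmatrix}e^{nt/m}I_m&\\&e^{-t}I_n\end{pmatrix},\qquad
\Lambda_\theta=\begin{pmatrix}I_m&\theta\\&I_n\end{pmatrix}\Z^d=\{(p+\theta q,q):p\in\Z^m,\ q\in\Z^n\}.
\]
As usual, $\|F\|_{C^k}$ is the sum of the uniform norms of the derivatives of $F\in C_c^\infty(\X)$ of order at most $k$, taken along a fixed basis of the Lie algebra of $G$ acting on the left.

\begin{defn}[{\cite[Def.~2.1]{AG}}]
A compactly supported probability measure $\mu$ on $\Mat$ satisfies \emph{Condition (EMEI)} if there are an integer $k\ge1$ and constants $\delta_1,\delta_2,\ldots>0$ such that
\begin{equation}\label{eq:emei}
\int F_0(\theta)\prod_{i=1}^rF_i(a_{t_i}\Lambda_\theta)\,d\mu(\theta)
=\mu(F_0)\prod_{i=1}^r\mu_\X(F_i)+O_r\Bigl(e^{-\delta_rD}\prod_{i=0}^r\|F_i\|_{C^k}\Bigr)
\end{equation}
for all $r\ge1$, $F_0\in C^\infty(\Mat)$, $F_1,\dots,F_r\in C_c^\infty(\X)$ and $t_1,\dots,t_r>0$. Here $D=D(t_1,\dots,t_r)$ is the least of the numbers $t_i$ and $|t_i-t_j|$, $i\ne j$.
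\end{defn}

The following theorem contains \cite[Thm.~2.3]{AG}.

\begin{thm}\label{thm:main}
There are $\gamma,\sigma>0$, depending only on $m$, $n$ and the norms, such that every $\mu$ satisfying (EMEI) has the following properties.
\begin{itemize}
\item[(i)] For every $\e>0$ and $\mu$-almost every $\theta$,
\[
\cN(\theta,T)=\gamma T+O_{\e,\theta}\bigl(T^{1/2}\log^\e T\bigr)\qquad(T\ge2).
\]
\item[(ii)] For every $\xi\in\R$,
\[
\lim_{T\to\infty}\mu\Bigl\{\theta:\frac{\cN(\theta,T)-\gamma T}{T^{1/2}}<\xi\Bigr\}
=\frac1{\sigma\sqrt{2\pi}}\int_{-\infty}^\xi e^{-x^2/(2\sigma^2)}\,dx.
\]
\end{itemize}
\end{thm}

\begin{rem}
The proof uses \eqref{eq:emei} only with $F_0=1$. For Lebesgue measure on $\mathrm{M}_{m\times n}([0,1])$ this case holds by \cite[Cor.~2.4]{BG}. Since $\cN(\theta,T)$ is unchanged when an integer matrix is added to $\theta$, Theorem~\ref{thm:leb} follows. For self-similar examples, such as the natural measure on the middle-third Cantor set, see \cite{AG2}.
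\end{rem}

\section{The function $f$}\label{sec:f}

Let $\pi_1,\pi_2$ be the projections of $\R^d=\R^m\times\R^n$ to its two factors. For $v\in\R^d$ put $\|v\|=\max(\|\pi_1v\|,\|\pi_2v\|)$ and
\[
C_v=\{w\in\R^d:\|\pi_1w\|\le\|\pi_1v\|,\ \|\pi_2w\|\le\|\pi_2v\|\}.
\]
Call a nonzero vector $v$ of a lattice $\Lambda$ \emph{minimal} if $\Lambda\cap C_v=\{0,\pm v\}$. Equivalently, the primitive vectors of $\Lambda$ in $C_v$ are exactly $\pm v$. For $t\ge0$ define Borel functions on $\X$ by
\[
f_t(\Lambda)=\#\{v\in\Lambda\text{ minimal}:1\le\|\pi_2v\|<e^t\},\qquad f=f_1.
\]
The matrix $a_s$ maps the minimal vectors of $\Lambda$ onto those of $a_s\Lambda$, and it multiplies $\|\pi_2v\|$ by $e^{-s}$. Therefore
\begin{equation}\label{eq:cocycle}
f_{s+t}=f_s+f_t\circ a_s\qquad(s,t\ge0).
\end{equation}

\begin{lem}\label{lem:count}
We have $\cN(\theta,T)=f_T(\Lambda_\theta)+O(1)$, uniformly in $\theta$ and $T\ge0$.
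\end{lem}

\begin{proof}
Identify $(p,q)$ with $v=(p+\theta q,q)\in\Lambda_\theta$. A minimal vector with $q\neq0$ is a best approximation. Conversely, a best approximation $v$ is minimal unless $C_v$ contains a vector $(p',0)$ with $p'\in\Z^m\setminus\{0\}$. Let $\lambda$ be the least norm of a nonzero vector of $\Z^m$. By Minkowski's theorem there is $Q\ge1$, independent of $\theta$, such that $\Lambda_\theta$ contains some $w\ne0$ with $\|\pi_1w\|<\lambda$ and $\|\pi_2w\|<Q$. Necessarily $\pi_2w\ne0$. If $v$ is a best approximation with $\|q\|\ge Q$, then $w\notin C_v$. Hence $\|\pi_1v\|<\lambda$, and $v$ is minimal.

The two counts can thus differ only by best approximations with $\|q\|<Q$ or $\|q\|=e^T$. There are $O(1)$ of these, because two best approximations with the same $\|q\|$ agree up to sign.
\end{proof}

\section{Properties of $f$}\label{sec:prop}

By Minkowski's theorem we can fix $R\ge e$ such that every $\Lambda\in\X$ has a primitive vector $w_\Lambda$ with
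\[
\|\pi_1w_\Lambda\|\le R,\qquad\|\pi_2w_\Lambda\|<1.
\]
Then, for every $v\in\R^d$,
\begin{equation}\label{eq:R}
1\le\|\pi_2v\|<e\ \text{ and }\ w_\Lambda\notin C_v\quad\Longrightarrow\quad\|v\|\le R.
\end{equation}
In particular, all vectors counted by $f$ have norm at most $R$.

\subsection{Boundedness of $f$}
The next argument is that of \cite[Lem.~4.1]{AG}, where it is traced to \cite{SW}.

\begin{lem}\label{lem:bounded}
There is $M$ such that $f\le M$ on $\X$.
\end{lem}

\begin{proof}
Cover $\{(x,y):\|x\|\le1,\ \|y\|\le e\}$ by $M$ sets of diameter less than $1$. Among the vectors counted by $f(\Lambda)$, if there are any, choose $v$ with $\rho=\|\pi_1v\|$ largest. The images of the $M$ sets under $(x,y)\mapsto(\rho x,y)$ cover all counted vectors. If two distinct counted vectors lay in the same image, their difference $w$ would satisfy $\|\pi_1w\|\le\rho$ and $\|\pi_2w\|<1\le\|\pi_2v\|$. This contradicts the minimality of $v$.
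\end{proof}

\subsection{Continuity of $f$}
Let $B_\e=\{g\in G:\|g-\Id\|\le\e\}$, where $\|\cdot\|$ is the operator norm. The following is the average continuity condition of \cite[Thm.~5.1]{AG}, with the constant recorded.

\begin{defn}\label{def:regular}
Let $A\ge1$. A bounded Borel function $\varphi:\X\to\R$ is \emph{$A$-regular} if for every $\e>0$ there is a Borel function $\tau\ge0$ with
\[
\mu_\X(\tau)\le A\e,\qquad|\varphi(g\Lambda)-\varphi(\Lambda)|\le\tau(\Lambda)\quad\text{for all }g\in B_\e,\ \Lambda\in\X.
\]
It is \emph{regular} if it is $A$-regular for some $A$.
\end{defn}

We use the formulas of Siegel \cite{Si} and Rogers \cite{Ro} (see also \cite{Sc}). For non-negative Borel functions $h$ on $\R^d$ and $H$ on $\R^d\times\R^d$, they state that
\begin{align}
\int_\X\sum_{v\in\Lambda\setminus\{0\}}h(v)\,d\mu_\X(\Lambda)&=\int h(v)\,dv&&(d\ge2),\label{eq:siegel}\\
\int_\X\sum_{\substack{v,w\in\Lambda\\\text{linearly independent}}}H(v,w)\,d\mu_\X(\Lambda)&=\iint H(v,w)\,dv\,dw&&(d\ge3).\label{eq:rogers}
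\end{align}

\begin{lem}\label{lem:regular}
The function $f$ is regular.
\end{lem}

\begin{proof}
For $\e>1/2$ take $\tau=M$. Let $\e\le1/2$ and $g\in B_\e$, and let $P$ be the set of primitive vectors of $\Lambda$ of norm at most $2R$. Then $gP$ contains all primitive vectors of $g\Lambda$ of norm at most $R$, including $w_{g\Lambda}$. So by \eqref{eq:R},
\[
f(g\Lambda)=\#\bigl\{v\in P:1\le\|\pi_2gv\|<e,\ \ gw\notin C_{gv}\text{ for all }w\in P\setminus\{\pm v\}\bigr\}.
\]
The right side depends only on the signs of the numbers
\[
\|\pi_2gv\|-1,\qquad\|\pi_2gv\|-e,\qquad\|\pi_jgv\|-\|\pi_jgw\|\qquad(v,w\in P,\ w\ne\pm v,\ j=1,2).
\]
Each of them is within $4R\e$ of its value at $g=\Id$. Let $E$ be the set of $\Lambda$ for which one of these values at $g=\Id$ lies in $[-4R\e,4R\e]$. Outside $E$ no sign changes, so we may take $\tau=M\mathbf 1_E$ once we show that $\mu_\X(E)\ll\e$.

In $\R^m$ or $\R^n$, the shell $\{z:|\|z\|-a|\le4R\e\}$ has volume $O(\e)$, uniformly in $0\le a\le2R$. By \eqref{eq:siegel}, the numbers of the first two kinds therefore contribute $O(\e)$ to $\mu_\X(E)$. Primitive vectors $v$ and $w\ne\pm v$ are linearly independent, so for $d\ge3$ the third kind contributes $O(\e)$ by \eqref{eq:rogers} and Fubini's theorem. If $d=2$, then $|\|\pi_jv\|-\|\pi_jw\||=\|\pi_jz\|$ for $z=v+w$ or $z=v-w$. This $z$ is a nonzero lattice vector, and the rectangle $\{\|z\|\le4R,\ \|\pi_jz\|\le4R\e\}$ has area $O(\e)$. So \eqref{eq:siegel} applies again.
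\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The remaining ingredient is a statement about arbitrary regular functions, which sharpens \cite[Thm.~5.1]{AG}. Write $S_N\varphi=\sum_{t=0}^{N-1}\varphi\circ a_t$.

\begin{thm}\label{thm:abstract}
Let $\mu$ satisfy (EMEI), and let $\varphi$ be regular with $\mu_\X(\varphi)=0$. Then the series
\begin{equation}\label{eq:sigma}
\sigma^2=\sum_{s\in\Z}c(s),\qquad c(s)=\mu_\X\bigl(\varphi\cdot(\varphi\circ a_s)\bigr),
\end{equation}
converges absolutely, and
\begin{equation}\label{eq:variance}
V_N:=\mu_\X\bigl((S_N\varphi)^2\bigr)=\sigma^2N+O(1).
\end{equation}
In particular $\sigma^2\ge0$. Moreover:
\begin{itemize}
\item[(i)] for every $\e>0$ and $\mu$-almost every $\theta$, we have $S_N\varphi(\Lambda_\theta)=O_{\e,\theta}(N^{1/2}\log^\e N)$ for $N\ge2$;
\item[(ii)] under $\mu$, the law of $N^{-1/2}S_N\varphi(\Lambda_\theta)$ converges to the centred normal law of variance $\sigma^2$ (a point mass if $\sigma=0$).
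\end{itemize}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:abstract}]
Put $\gamma=\mu_\X(f)$ and $\varphi=f-\gamma$, which is regular by Lemma~\ref{lem:regular}. Define $\sigma\ge0$ by \eqref{eq:sigma}. Neither constant depends on $\mu$. Let $Z_t=f_t-\gamma t$. By \eqref{eq:cocycle} and Lemma~\ref{lem:bounded},
\begin{equation}\label{eq:Z}
Z_{s+t}=Z_s+Z_t\circ a_s,\qquad Z_T=S_{\lfloor T\rfloor}\varphi+O(1).
\end{equation}
Lemma~\ref{lem:count} now gives $\cN(\theta,T)-\gamma T=S_{\lfloor T\rfloor}\varphi(\Lambda_\theta)+O(1)$. So both parts follow from Theorem~\ref{thm:abstract}, provided that $\gamma$ and $\sigma$ are positive.

\smallskip
\noindent\emph{Positivity of $\gamma$.}
Consider the lattices whose shortest nonzero vector $v$ is unique up to sign and has $\pi_2v\ne0$. They form an open set, which contains $\mathrm{diag}(b,\dots,b,b^{1-d})\Z^d$ for large $b$. Such a $v$ is minimal, so $\sum_{t\in\Z}f\circ a_t\ge1$ on this set. As $\mu_\X$ is invariant and has full support, $\gamma>0$.

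\smallskip
\noindent\emph{Positivity of $\sigma$.}
Suppose that $\sigma=0$. By \eqref{eq:variance} and \eqref{eq:Z}, the family $(Z_t)_{t\ge0}$ is bounded in $L^2(\mu_\X)$. Put $s=1/(2\gamma)$ and $h_N=N^{-1}\sum_{j=0}^{N-1}Z_{js}$. The first identity in \eqref{eq:Z} gives
\[
Z_s+h_N\circ a_s=h_N+N^{-1}Z_{Ns}.
\]
A subsequence of $(h_N)$ converges weakly in $L^2(\mu_\X)$ to a real function $h$, and then
\[
h-h\circ a_s=Z_s=f_s-\tfrac12\quad\text{almost everywhere.}
\]
Since $f_s$ takes integer values, $\chi=e^{2\pi ih}$ satisfies $\chi\circ a_s=-\chi$. In particular $\chi$ is $a_{2s}$-invariant. By Moore's theorem \cite{Mo}, every $a_t$ with $t\ne0$ acts ergodically on $(\X,\mu_\X)$. Thus $\chi$ is almost everywhere constant, so $\chi=-\chi$. This is impossible because $|\chi|=1$.
\end{proof}

\section{Approximation on average}

It remains to prove Theorem~\ref{thm:abstract}. Fix $\mu$ satisfying (EMEI); implied constants may now depend on it. We first extend \eqref{eq:emei} to regular functions.

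\begin{prop}\label{prop:transfer}
Let $r\ge1$ and $\delta_r'=\delta_r/(kr+1)$. If $\varphi_1,\dots,\varphi_r$ are $A$-regular with $|\varphi_i|\le1$, and $t_1,\dots,t_r>0$, then
\[
\Delta(\varphi_1,\dots,\varphi_r):=\int\prod_{i=1}^r\varphi_i(a_{t_i}\Lambda_\theta)\,d\mu(\theta)-\prod_{i=1}^r\mu_\X(\varphi_i)
=O_r\bigl(Ae^{-\delta_r'D(t_1,\dots,t_r)}\bigr).
\]
\end{prop}

\begin{proof}
The expression $\Delta$ is multilinear, and the positive and negative parts of an $A$-regular function are $A$-regular. So we may assume that $0\le\varphi_i\le1$.

Put $\e=e^{-\delta_r'D}\le1$, and let $\tau_i$ be given by Definition~\ref{def:regular} for $\varphi_i$ and $\e$. Choose any compact $K\subset\X$ with $\mu_\X(K)\ge1-\e$, and set
\[
\psi_i=\mathbf 1_K\cdot\max(\varphi_i-\tau_i,0).
\]
Then $\psi_i(\Lambda)\le\varphi_i(g\Lambda)$ for all $g\in B_\e$ and all $\Lambda$. Rescaling a bump function in exponential coordinates gives a smooth probability density $\eta$ on $G$, supported in $B_\e$, whose derivatives of order at most $k$ have $L^1$-norm $O(\e^{-k})$. The functions $F_i(\Lambda)=\int_G\eta(g)\psi_i(g^{-1}\Lambda)\,dg$ lie in $C_c^\infty(\X)$ and satisfy
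\[
0\le F_i\le\varphi_i\ \text{ everywhere},\qquad
\mu_\X(F_i)=\mu_\X(\psi_i)\ge\mu_\X(\varphi_i)-2A\e,\qquad
\|F_i\|_{C^k}\ll\e^{-k}.
\]
Applying \eqref{eq:emei} to $F_1,\dots,F_r$, with $F_0=1$, we get
\[
\Delta(\varphi_1,\dots,\varphi_r)\ge-C_r\bigl(A\e+\e^{-kr}e^{-\delta_rD}\bigr)\ge-2C_rA\e
\]
for some constant $C_r$.

The same lower bound holds for each of the $2^r$ tuples obtained by replacing some of the $\varphi_i$ with $1-\varphi_i$. The $2^r$ values of $\Delta$ add up to $\Delta(1,\dots,1)=0$. Hence each of them is also at most $2^{r+1}C_rA\e$.
\end{proof}

From now on $\varphi$ is as in Theorem~\ref{thm:abstract}, and implied constants may depend on it. After scaling we may assume that $|\varphi|\le1$. Put $\kappa=1+n/m$.

\begin{lem}\label{lem:product}
If $\varphi$ is $A$-regular and $s_1,\dots,s_r\in[0,s]$, then $\prod_{i=1}^r\varphi\circ a_{s_i}$ is $rAe^{\kappa s}$-regular.
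\end{lem}

\begin{proof}
For $0\le t\le s$ we have $\|a_t\|\|a_{-t}\|=e^{\kappa t}$, so $a_tB_\e a_{-t}\subset B_{e^{\kappa s}\e}$. Let $\tau$ correspond to $\varphi$ and $e^{\kappa s}\e$. Then $|\varphi(a_tg\Lambda)-\varphi(a_t\Lambda)|\le\tau(a_t\Lambda)$ for $g\in B_\e$. Since $|\varphi|\le1$, the function $\sum_i\tau\circ a_{s_i}$ serves for the product.
\end{proof}

\section{Moments of Birkhoff sums}

Write $X_t(\theta)=\varphi(a_t\Lambda_\theta)$. By an \emph{interval} we mean a finite nonempty set $I$ of consecutive non-negative integers, and we put $S_I=\sum_{t\in I}X_t$.

\begin{lem}\label{lem:cov}
We have $|c(s)|\ll e^{-\delta_2'|s|}$. Consequently \eqref{eq:sigma} converges absolutely and \eqref{eq:variance} holds.
\end{lem}

\begin{proof}
The function $c$ is even, so let $s\ge0$. Proposition~\ref{prop:transfer} with $r=1$, applied to the regular function $\varphi\cdot(\varphi\circ a_s)$, gives $c(s)=\lim_{t\to\infty}\int X_tX_{t+s}\,d\mu$. With $r=2$, it shows that this integral is $O(e^{-\delta_2's})$ for $t>s$. Finally,
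\[
V_N=\sum_{0\le t,t'<N}c(t-t')=\sigma^2N-\sum_{s\in\Z}\min(|s|,N)\,c(s)=\sigma^2N+O(1).\qedhere
\]
\end{proof}

Let $\omega_r$ be the number of partitions of $\{1,\dots,r\}$ into pairs. It is zero for odd $r$, and it equals the $r$th moment of the standard normal law.

\begin{prop}\label{prop:moments}
For every $r\ge1$, uniformly over intervals $I$ with $N$ elements,
\[
N^{-r/2}\int S_I^r\,d\mu\longrightarrow\omega_r\sigma^r\qquad\text{as }N\to\infty.
\]
\end{prop}

\begin{proof}
Assume first that $\min I\ge N^{1/4}$. Put $L=\log N$ and take $N$ large. Implied constants may depend on $r$. For $\mathbf t=(t_1,\dots,t_r)\in I^r$ we compare
\[
U(\mathbf t)=\int X_{t_1}\cdots X_{t_r}\,d\mu\qquad\text{with}\qquad
W(\mathbf t)=\sum_{\mathcal P}\prod_{\{i,i'\}\in\mathcal P}c(t_i-t_{i'}),
\]
where $\mathcal P$ runs over the partitions of $\{1,\dots,r\}$ into pairs. Both are $O(1)$, and
\[
\sum_{\mathbf t\in I^r}U(\mathbf t)=\int S_I^r\,d\mu,\qquad
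\sum_{\mathbf t\in I^r}W(\mathbf t)=\omega_rV_N^{r/2}.
\]

Arrange the $t_i$ in non-decreasing order. There are $r-1$ gaps between neighbours, so one of the $r$ ranges $(L^j,L^{j+1}]$, $1\le j\le r$, contains the length of no gap. Take the least such $j$ and cut at the gaps longer than $L^{j+1}$. This splits $\{1,\dots,r\}$ into \emph{clusters} $J$. Times in one cluster differ by at most $rL^j$, and times in different clusters differ by more than $L^{j+1}$.

Let $s_J=\min_{i\in J}t_i$ and $\varphi_J=\prod_{i\in J}\varphi\circ a_{t_i-s_J}$. By Lemma~\ref{lem:product}, $\varphi_J$ is $O(e^{\kappa rL^j})$-regular. The times $s_J$ have $D\ge L^{j+1}$, because $N^{1/4}\ge L^{r+1}$. With $\delta=\min(\delta_1',\dots,\delta_r')$, Proposition~\ref{prop:transfer} gives
\begin{equation}\label{eq:factor}
U(\mathbf t)=\prod_J\mu_\X(\varphi_J)+O\bigl(e^{\kappa rL^j-\delta L^{j+1}}\bigr)=\prod_J\mu_\X(\varphi_J)+O(N^{-r}),
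\end{equation}
since the exponent is at most $-\delta L^2/2$ for large $N$. By Lemma~\ref{lem:cov}, any $\mathcal P$ that pairs two indices from different clusters contributes $O(e^{-\delta_2'L^2})=O(N^{-r})$ to $W(\mathbf t)$. There are now three possibilities.
\begin{itemize}
\item \emph{Some cluster has one element.} The product in \eqref{eq:factor} vanishes because $\mu_\X(\varphi)=0$, and every $\mathcal P$ pairs that element with an index from another cluster. So $U(\mathbf t)$ and $W(\mathbf t)$ are both $O(N^{-r})$.
\item \emph{Every cluster has two elements.} The product in \eqref{eq:factor} is the term of $W(\mathbf t)$ in which $\mathcal P$ is the partition into clusters, and all other terms are $O(N^{-r})$. So $U(\mathbf t)-W(\mathbf t)=O(N^{-r})$.
\item \emph{Neither holds.} Then there are at most $(r-1)/2$ clusters. The tuple is determined by its clusters, the times $s_J\in I$ and the offsets $t_i-s_J\in[0,rL^r]$. So there are only $O(N^{(r-1)/2}L^{r^2})$ such tuples.
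\end{itemize}
Summing over $\mathbf t$ gives
\[
\int S_I^r\,d\mu=\omega_rV_N^{r/2}+O\bigl(N^{(r-1)/2}L^{r^2}\bigr).
\]
By \eqref{eq:variance}, this proves the assertion for all $r$ when $\min I\ge N^{1/4}$.

For general $I$, let $I'=I+\lceil N^{1/4}\rceil$ and $Y=N^{-1/2}S_{I'}$. Then $N^{-1/2}S_I=Y+O(N^{-1/4})$ pointwise, so
\[
N^{-r/2}S_I^r=Y^r+O\bigl(N^{-1/4}(1+Y^{2r})\bigr).
\]
Integrate, and apply the case already proved to $I'$ with the exponents $r$ and $2r$.
\end{proof}

\section{Effective convergence and the central limit theorem}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:abstract}(i)]
Fix an even $r>\max(2,1/\e)$, and write $\|\cdot\|_r$ for the norm of $L^r(\mu)$. Proposition~\ref{prop:moments} and the trivial bound $|S_I|\le|I|$ give $\|S_I\|_r\ll_r|I|^{1/2}$ for all intervals $I$.

For $0\le j\le\ell$, let $\mathcal D_j$ be the partition of $[0,2^\ell)$ into $2^{\ell-j}$ intervals with $2^j$ elements each. By the binary expansion of $N$, every $[0,N)$ with $N\le2^\ell$ is a disjoint union of such intervals, at most one from each $\mathcal D_j$. Therefore
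\[
S^*_\ell:=\max_{1\le N\le2^\ell}|S_{[0,N)}|\le\sum_{j=0}^\ell\Bigl(\sum_{I\in\mathcal D_j}|S_I|^r\Bigr)^{1/r}.
\]
Since $r>2$, it follows that
\[
\|S_\ell^*\|_r\ll_r\sum_{j=0}^\ell2^{(\ell-j)/r}\,2^{j/2}\ll_r2^{\ell/2}.
\]
By Markov's inequality, $\mu\{S_\ell^*>2^{\ell/2}\ell^\e\}\ll_r\ell^{-\e r}$, which is summable over $\ell\ge1$. By the Borel--Cantelli lemma, almost every $\theta$ satisfies $S_\ell^*(\theta)\le2^{\ell/2}\ell^\e$ for all large $\ell$. As $S_N\varphi(\Lambda_\theta)=S_{[0,N)}(\theta)$, the claim follows on taking $\ell=\lceil\log_2N\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}(ii)]
If all moments of a sequence of real random variables converge to those of a normal law, possibly degenerate, then the sequence converges to that law \cite[Thms.~30.1 and~30.2]{Bi}. Apply this with Proposition~\ref{prop:moments} and $I=[0,N)$.
\end{proof}

\end{document}
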